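\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs,url}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\Id}{\mathbb{I}_N}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[An elementary proof of Harnack and Liouville theorems]
{An elementary proof of the Harnack inequality and Liouville theorems
for Ornstein--Uhlenbeck and Kolmogorov operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B53; 35B45; 35J15; 35K10}
\keywords{Liouville theorems, Harnack inequalities, Li--Yau estimates,
Ornstein--Uhlenbeck operators, Kolmogorov operators}

\begin{document}

\begin{abstract}
Kogoj, Lanconelli and Priola obtained a one-side Liouville theorem for
$\LL_0=\Delta+\langle Bx,\nabla\rangle$, with $e^{tB}$ bounded for $t\in\R$,
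from a global Harnack inequality for $\LL_0-\partial_t$. We give a short proof
of both results, with an explicit constant, using calculus only. A maximum
principle argument of Li--Yau type shows that the logarithm of a positive
entire solution is subharmonic in the space variables, and one integration
along a curve yields the Harnack inequality. In the Appendix the same lemma
gives the Liouville theorem for every $B$ whose eigenvalues have non-positive
real part.
\end{abstract}

\maketitle

\section{Introduction and main results}

This note gives an elementary proof of the results of Kogoj, Lanconelli and
Priola \cite[Theorems 1.1--1.4]{KLP} on the Ornstein--Uhlenbeck and Kolmogorov
operators
\[
\LL_0:=\Delta+\langle Bx,\nabla\rangle\quad\text{in }\R^N,
\qquad
\LL:=\LL_0-\partial_t\quad\text{in }\R^{N+1}.
\]
The symbols $\nabla$, $D^2$ and $\Delta$ always refer to the space variables.
We write $E(t):=\exp(-tB)$ and, except in the Appendix, we require the real
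$N\times N$ matrix $B$ to satisfy
\begin{equation}\tag{H}\label{H}
b:=\sup_{t\in\R}\|E(t)\|<\infty,
\end{equation}
where $\|\cdot\|$ is the operator norm. There are three Liouville theorems.

\begin{theorem}\label{oneside}
Every smooth solution of $\LL_0v=0$ in $\R^N$ which is bounded below is
constant.
\end{theorem}

\begin{theorem}\label{infinity}
Every smooth solution of $\LL u=0$ in $\R^{N+1}$ which is bounded below
satisfies
\[
\lim_{t\to-\infty}u(x,t)=\inf_{\R^{N+1}}u\qquad\text{for all }x\in\R^N.
\]
\end{theorem}

\begin{theorem}\label{bounded}
Every bounded smooth solution of $\LL u=0$ in $\R^{N+1}$ is constant.
\end{theorem}

All three come from a global Harnack inequality. In coordinates, the
paraboloid that \cite{KLP} attaches to $z_0=(x_0,t_0)$ is
\[
P(z_0)=\bigl\{(x,t)\ :\ |x-E(t-t_0)x_0|^2<4(t_0-t)\bigr\}.
\]

\begin{theorem}\label{harnack}
If $u\ge0$ is smooth and $\LL u=0$ in $\R^{N+1}$, then
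\begin{equation}\label{eq:harnack}
u(x,t)\le
\exp\left(\frac{b^2\,|x-E(t-t_0)x_0|^2}{4(t_0-t)}\right)u(x_0,t_0)
\end{equation}
for all $x,x_0\in\R^N$ and $t<t_0$. In particular,
$u(z)\le e^{b^2}u(z_0)$ for all $z\in P(z_0)$.
\end{theorem}

Sections \ref{sec:prel}--\ref{sec:proof} contain the complete proof of
Theorem \ref{harnack} and rely on no outside result. The Liouville theorems
are deduced from it as in \cite{KLP}.

\begin{proof}[Proof of Theorems \ref{oneside}--\ref{bounded}]
Let $u$ be as in Theorem \ref{infinity}. Subtracting a constant, we may assume
$\inf u=0$. By \eqref{H}, the exponent in \eqref{eq:harnack} tends to $0$ as
$t\to-\infty$, so that
\[
\limsup_{t\to-\infty}u(x,t)\le u(x_0,t_0).
\]
Taking the infimum over $(x_0,t_0)$ proves Theorem \ref{infinity}.
Theorem \ref{oneside} is the case $u(x,t)=v(x)$. If $u$ is bounded,
Theorem \ref{infinity} applies to both $u$ and $-u$ and gives
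$\inf u=\sup u$, which is Theorem \ref{bounded}.
\end{proof}

Two remarks place the proof in the literature.

\begin{remark}[The method]
The logarithmic substitution, the cut-off argument and the integration along
a curve are those of Li and Yau \cite{LY}. The obstacle to using them for
$\LL$ is the unbounded drift. A standard change of variables removes the drift,
but replaces $\Delta$ by $\tr(A(t)D^2)$. The equation for the Li--Yau quantity
of this new operator contains $A'(t)$, which in general does not decay as
$t\to-\infty$. Our observation is that one should form that quantity with the
\emph{fixed Euclidean} Laplacian and gradient instead. Then $A$ is never
differentiated, and the estimate at the single time $t=0$, where $A=\Id$, is
all that is needed.
\end{remark}

\begin{remark}[Earlier proofs]
The proof in \cite{KLP} rests on mean value formulas, taken from \cite{CL},
over level sets built from the fundamental solution. It also needs an inclusion
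lemma for these sets, and upper and lower bounds for the mean value kernels.
Kogoj, Lanconelli and Tralli \cite{KLT} extend that scheme to hypoelliptic,
possibly degenerate, operators whose drift has imaginary spectrum.

Harnack inequalities with explicit, indeed optimal, constants for Kolmogorov
operators are due to Pascucci and Polidoro \cite{PP}, whose proof passes
through the fundamental solution and a representation formula for positive
solutions. Carciola, Pascucci and Polidoro \cite{CPP} treat general linear
drifts. We therefore claim no novelty for the form of \eqref{eq:harnack}.
Maximum principle proofs for certain degenerate Kolmogorov equations were given
by Hamilton \cite{Ha} and Huang \cite{Hu}, who estimate the full Hessian matrix
and assume bounds on the solution and its derivatives; see also Lee
\cite{Lee}. Here a scalar inequality suffices and no growth assumption is made.
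Finally, after the change of variables of Section \ref{sec:prel}, the
inequality on $P(z_0)$, with some constant, could be drawn from Moser's theorem
\cite{Mo}, a much deeper result that we do not use.
\end{remark}

\section{Some preliminaries}\label{sec:prel}

Given a smooth solution $u$ of $\LL u=0$ in $\R^{N+1}$, put
\begin{equation}\label{eq:w}
w(y,t):=u(E(t)y,t),\qquad A(t):=E(-t)E(-t)^T.
\end{equation}
Since $E'=-BE$, we have
$\partial_tw=\partial_tu-\langle Bx,\nabla u\rangle=\Delta u$ and
$D^2w=E(t)^T(D^2u)E(t)$, where the derivatives of $u$ are evaluated at
$x=E(t)y$. Hence
\begin{equation}\label{eq:heat}
\partial_tw=\tr\bigl(A(t)D^2w\bigr).
\end{equation}
By \eqref{H}, both $A(t)$ and $A(t)^{-1}=E(t)^TE(t)$ have norm at most $b^2$.
Thus, with $\lambda=b^2$,
\begin{equation}\label{eq:ell}
\lambda^{-1}\Id\le A(t)\le\lambda\,\Id .
\end{equation}

\section{A subharmonicity lemma}\label{sec:lemma}

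\begin{lemma}\label{key}
Let $A(t)$, $t\le0$, be symmetric matrices satisfying \eqref{eq:ell} for some
constant $\lambda\ge1$. If $w>0$ is a smooth solution of \eqref{eq:heat} in
$\R^N\times(-\infty,0]$, then
\[
\Delta\log w\ge0 .
\]
\end{lemma}

\begin{proof}
Put $f:=\log w$, fix $0<\varepsilon\le\frac12$, and define
\[
F:=-\Delta f-\varepsilon|\nabla f|^2,\qquad
\MM:=\tr(AD^2)+2\langle A\nabla f,\nabla\rangle-\partial_t .
\]
As $\varepsilon$ can be taken arbitrarily small, it suffices to show that
$F\le0$.

\smallskip\noindent\emph{Step 1: a differential inequality.}
The function $f$ solves
$\partial_tf=\tr(AD^2f)+\langle A\nabla f,\nabla f\rangle$, and $A$ does not
depend on $y$. Write $f_k=\partial_{y_k}f$. Differentiating the equation in
$y_k$ gives $\MM f_k=0$. A second differentiation and the product rule give,
respectively,
\[
\MM f_{kk}=-2\langle A\nabla f_k,\nabla f_k\rangle,\qquad
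\MM(f_k^2)=2\langle A\nabla f_k,\nabla f_k\rangle .
\]
Summing over $k$, we find
\begin{equation}\label{eq:lower}
\MM F=2(1-\varepsilon)\sum_{k}\langle A\nabla f_k,\nabla f_k\rangle
\ge\frac1\lambda\sum_k f_{kk}^2\ge\frac{(\Delta f)^2}{N\lambda}.
\end{equation}

\smallskip\noindent\emph{Step 2: the maximum principle.}
For $R>0$ let
\[
\rho(y,t):=1-\frac{|y|^2-t}{R^2},\qquad K_R:=\{t\le0,\ \rho\ge0\}.
\]
On the compact set $K_R$ we have $\rho\le1$ and $|y|\le R$, and so
\begin{equation}\label{eq:rho}
\langle A\nabla\rho,\nabla\rho\rangle\le\frac{4\lambda}{R^2},\qquad
-\MM\rho\le\frac{2N\lambda+1}{R^2}+\frac{4\lambda|\nabla f|}{R}.
\end{equation}
Suppose that $m:=\max_{K_R}\rho^2F$ is positive, and work at a point where it
is attained. There $\rho>0$, $F>0$, and $F-m\rho^{-2}$ has a local maximum
relative to $\{t\le0\}$. This function therefore has zero gradient,
non-positive Hessian and non-negative time derivative, so that
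$\MM(F-m\rho^{-2})\le0$. With $\delta:=1/(R\rho)$, we obtain from
\eqref{eq:rho}
\begin{equation}\label{eq:upper}
\MM F\le
F\left(\frac{6\langle A\nabla\rho,\nabla\rho\rangle}{\rho^2}
-\frac{2\MM\rho}{\rho}\right)
\le 30N\lambda\,F\,\bigl(\delta^2+\delta|\nabla f|\bigr).
\end{equation}
At the same point,
$(\Delta f)^2=(F+\varepsilon|\nabla f|^2)^2\ge F\,(F+\varepsilon|\nabla f|^2)$.
We compare \eqref{eq:lower} with \eqref{eq:upper} and divide by $F$. With
$c:=30N^2\lambda^2$, this gives
\[
F+\varepsilon|\nabla f|^2\le c\,\delta^2+c\,\delta|\nabla f|
\le\Bigl(c+\frac{c^2}{4\varepsilon}\Bigr)\delta^2+\varepsilon|\nabla f|^2 .
\]
Cancelling the gradient term and multiplying by $\rho^2$, we arrive at
\[
\max_{K_R}\rho^2F\le\Bigl(c+\frac{c^2}{4\varepsilon}\Bigr)\frac1{R^2},
\]
which also holds trivially when $m\le0$. Any fixed point of
$\R^N\times(-\infty,0]$ belongs to $K_R$ for large $R$, and $\rho\to1$ there
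as $R\to\infty$. Hence $F\le0$.
\end{proof}

\section{Proof of Theorem \ref{harnack}}\label{sec:proof}

Replacing $u$ by $u+\eta$ and letting $\eta\downarrow0$ at the end, we may
assume $u>0$. Put $g:=\log u$. Lemma \ref{key} applies to the function $w$ in
\eqref{eq:w}, and $w(\cdot,0)=u(\cdot,0)$. Thus $\Delta g\ge0$ at $t=0$. Time
translates of $u$ are again solutions, so $\Delta g\ge0$ in all of $\R^{N+1}$.
Consequently
\[
\partial_tg=\Delta g+|\nabla g|^2+\langle Bx,\nabla g\rangle
\ge|\nabla g|^2+\langle Bx,\nabla g\rangle .
\]
Along any smooth curve $\gamma:[t,t_0]\to\R^N$ from $x$ to $x_0$ we then have
\[
\frac{d}{ds}\,g(\gamma(s),s)
\ge|\nabla g|^2+\langle\gamma'+B\gamma,\nabla g\rangle
\ge-\frac14|\gamma'+B\gamma|^2,
\]
and, after integration,
\begin{equation}\label{eq:path}
u(x,t)\le
\exp\left(\frac14\int_t^{t_0}|\gamma'+B\gamma|^2\,ds\right)u(x_0,t_0).
\end{equation}
Set $\xi:=x-E(t-t_0)x_0$ and choose
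\[
\gamma(s):=E(s-t_0)x_0+\frac{t_0-s}{t_0-t}\,E(s-t)\xi .
\]
This curve joins $x$ to $x_0$, and $\gamma'+B\gamma=-E(s-t)\xi/(t_0-t)$.
By \eqref{H}, the integral in \eqref{eq:path} is at most
$b^2|\xi|^2/(t_0-t)$. This proves \eqref{eq:harnack}. \qed

\section{Appendix: The Liouville theorems without condition (H)}

Nothing above depends on this section, which records a further consequence of
Lemma \ref{key}. Priola and Zabczyk \cite[Theorem 3.1]{PZ04} showed that all
bounded solutions of $\LL_0v=0$ in $\R^N$ are constant if and only if
\begin{equation}\tag{S}\label{S}
\operatorname{Re}\mu\le0\quad\text{for every eigenvalue $\mu$ of $B$.}
\end{equation}
They asked whether \eqref{S} also gives the one-side property; see
\cite[Section 1]{KLT}. This is proved in \cite{KLT} when the spectrum is
imaginary, and by Priola \cite{Pr}, through a convexity argument, for solutions
of at most exponential growth. For $\LL_0$ neither restriction is needed. The
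question was posed for degenerate operators as well, and we do not treat those.

\begin{theorem}\label{general}
Theorems \ref{oneside}--\ref{bounded} remain true with \eqref{S} in place of
\eqref{H}.
\end{theorem}

\begin{proof}
For $\tau>0$ let $C(\tau):=\int_0^\tau E(s)E(s)^T\,ds$, a positive definite
matrix.

\smallskip\noindent\emph{Step 1: $C(\tau)^{-1}\to0$ as $\tau\to\infty$.}
This is known \cite{PZ03}; here is a proof. The vectors $\xi\in\mathbb C^N$
with $\int_0^\infty|E(s)^T\xi|^2ds<\infty$ form a $B^T$-invariant subspace.
By \eqref{S} it contains no eigenvector of $B^T$, so it is $\{0\}$. Hence
$1/\langle C(\tau)\xi,\xi\rangle$ decreases to $0$ on the unit sphere of
$\R^N$, and the convergence is uniform by Dini's theorem.

\smallskip\noindent\emph{Step 2: $\Delta\log u\ge0$ if $u>0$ and $\LL u=0$ in
$\R^{N+1}$.}
The function $w$ in \eqref{eq:w} still solves \eqref{eq:heat}, but
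\eqref{eq:ell} may fail. We restore it by a matrix form of the classical Appell
transformation. Fix $\tau>0$ and, for $-\tau<t\le0$, put
\[
G(t):=\int_{-\tau}^tA(s)\,ds,\qquad
\Gamma(y,t):=\frac{\exp\bigl(-\frac14\langle G(t)^{-1}y,y\rangle\bigr)}
{\sqrt{\det G(t)}}.
\]
Then $G(0)=C(\tau)$. Moreover $\Gamma$ solves \eqref{eq:heat}, both sides being
equal to
\[
\Bigl(\tfrac14\langle AG^{-1}y,G^{-1}y\rangle-\tfrac12\tr(AG^{-1})\Bigr)\Gamma.
\]
It follows that $h:=w/\Gamma$ satisfies
$\partial_th=\tr(AD^2h)-\langle AG^{-1}y,\nabla h\rangle$. The matrix
$S(t):=G(t)G(0)^{-1}$ satisfies $S'=AG^{-1}S$ and $S(0)=\Id$. Therefore
\[
\widetilde w(y,\sigma):=h(S(t)y,t),\qquad
\sigma:=\frac1\tau-\frac1{t+\tau}\in(-\infty,0],
\]
solves $\partial_\sigma\widetilde w=\tr(\widetilde AD^2\widetilde w)$ with
$\widetilde A=(t+\tau)^2S^{-1}A(S^{-1})^T$. Now $S(t)/(t+\tau)$ extends to a
continuous invertible matrix function on $[-\tau,0]$, and $A$ is continuous and
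positive definite there. So $\widetilde A$ satisfies \eqref{eq:ell} for some
$\lambda$ depending on $\tau$. Lemma \ref{key}, read at $\sigma=0$, gives
\[
\Delta\log u(\cdot,0)\ge\Delta\log\Gamma(\cdot,0)
=-\tfrac12\tr\bigl(C(\tau)^{-1}\bigr),
\]
a differential Harnack inequality of the kind found in \cite{PP,CPP}.
Letting $\tau\to\infty$ and translating in time, we get $\Delta\log u\ge0$
in $\R^{N+1}$.

\smallskip\noindent\emph{Step 3: conclusion.}
By Step 2 and the computation in Section \ref{sec:proof}, inequality
\eqref{eq:path} holds for every non-negative solution $u$ in $\R^{N+1}$.
The curve $\gamma(s)=E(s)S(s)x_0$, $-\tau\le s\le0$, joins $0$ to $x_0$ and
satisfies $\gamma'+B\gamma=E(-s)^TC(\tau)^{-1}x_0$. Translating it in time,
we obtain
\[
u(0,t_0-\tau)\le
\exp\bigl(\tfrac14\langle C(\tau)^{-1}x_0,x_0\rangle\bigr)\,u(x_0,t_0)
\]
for all $(x_0,t_0)$ and $\tau>0$. If $\inf u=0$, Step 1 then shows that
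$u(0,t)\to0$ as $t\to-\infty$. Next, \eqref{eq:path} along the segment from $x$
to $0$ gives $u(x,t)\le c_x\,u(0,t+1)$, with $c_x$ independent of $t$.
Hence $u(x,t)\to0$ for every $x$. This proves Theorem \ref{infinity} under
\eqref{S}, and Theorems \ref{oneside} and \ref{bounded} follow from it as
before.
\end{proof}

\begin{thebibliography}{PZ04}

\bibitem[CPP]{CPP}
A.~Carciola, A.~Pascucci and S.~Polidoro,
\emph{Harnack inequality and no-arbitrage bounds for self-financing
portfolios}, preprint (2009), \url{https://amsacta.unibo.it/id/eprint/2572/}.

\bibitem[CL]{CL}
G.~Cupini and E.~Lanconelli,
\emph{On mean value formulas for solutions to second order linear PDEs},
Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{22} (2021), 777--809.

\bibitem[Ha]{Ha}
R.~S. Hamilton,
\emph{Li--Yau estimates and their Harnack inequalities},
in Geometry and Analysis, No.~1, Adv. Lect. Math. \textbf{17},
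International Press, 2011.

\bibitem[Hu]{Hu}
H.~Huang,
\emph{A matrix differential Harnack estimate for a class of ultraparabolic
equations}, arXiv:1306.4810.

\bibitem[KLP]{KLP}
A.~E. Kogoj, E.~Lanconelli and E.~Priola,
\emph{Harnack inequality and Liouville-type theorems for Ornstein--Uhlenbeck
and Kolmogorov operators}, arXiv:2002.04718.

\bibitem[KLT]{KLT}
A.~E. Kogoj, E.~Lanconelli and G.~Tralli,
\emph{One-side Liouville theorem for hypoelliptic Ornstein--Uhlenbeck
operators having drifts with imaginary spectrum}, arXiv:2504.13673.

\bibitem[Le]{Lee}
P.~W.~Y. Lee,
\emph{Sharp Harnack inequalities for a family of hypoelliptic diffusions},
arXiv:1510.07537.

\bibitem[LY]{LY}
P.~Li and S.-T. Yau,
\emph{On the parabolic kernel of the Schr\"odinger operator},
Acta Math. \textbf{156} (1986), 153--201.

\bibitem[Mo]{Mo}
J.~Moser,
\emph{A Harnack inequality for parabolic differential equations},
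Comm. Pure Appl. Math. \textbf{17} (1964), 101--134.

\bibitem[PP]{PP}
A.~Pascucci and S.~Polidoro,
\emph{On the Harnack inequality for a class of hypoelliptic evolution
equations}, Trans. Amer. Math. Soc. \textbf{356} (2004), 4383--4394.

\bibitem[Pr]{Pr}
E.~Priola,
\emph{One-side Liouville theorems under an exponential growth condition for
Kolmogorov operators}, arXiv:2405.03410.

\bibitem[PZ03]{PZ03}
E.~Priola and J.~Zabczyk,
\emph{Null controllability with vanishing energy},
SIAM J. Control Optim. \textbf{42} (2003), 1013--1032.

\bibitem[PZ04]{PZ04}
E.~Priola and J.~Zabczyk,
\emph{Liouville theorems for non-local operators},
J. Funct. Anal. \textbf{216} (2004), 455--490.

\end{thebibliography}

\end{document}
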